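\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\VV}{\mathbb V}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qb}{\breve{\mathbb Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\breve{\mathcal A}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Cb}{C^\flat}
\newcommand{\OCb}{\cO_{C^\flat}}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
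\newcommand{\Bcris}{\mathbb B_{\mathrm{cris}}}
\newcommand{\Bst}{\mathbb B_{\mathrm{st}}}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\title{$p$-divisible groups, prisms and $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a non-\'etale $p$-divisible group, of any dimension, over the ring of integers of any $p$-adic local field $K$, and let $\Gamma$ be the Galois group of its torsion tower.
From the endomorphisms of the special fiber we construct a Noetherian prism with an action of $\Gamma$, and from the prism a discrete valuation ring with a Frobenius lift.
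\'Etale $(\varphi,\Gamma)$-modules over this ring classify the integral representations of $\Gal_K$.
Kiyohara obtained such a classification for one-dimensional formal groups under an unramifiedness hypothesis, over a ring which in general has higher dimension and whose endomorphism does not lift Frobenius.
Our theorem holds for every infinitely ramified de Rham representation whose Hodge--Tate weights differ by at most one, and for odd $p$ this bound is sharp.
It also holds at points of basic Rapoport--Zink spaces with imperfect residue field.
Finally, every $p$-adic Lie extension of $K$ is contained in one for which the conclusion holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}
Fontaine \cite{Fon90} classified the $p$-adic Galois representations of a $p$-adic local field $K$ by \'etale $(\varphi,\Gamma)$-modules for the cyclotomic tower, and he asked for a similar theory for other $p$-adic Lie extensions.
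His base ring is a discrete valuation ring with a Frobenius lift.
It is built from a Noetherian subring of $\Ainf$, stable under Frobenius and Galois, which is now recognized as a prism.
Lubin--Tate towers have an analogous theory \cite{KR}.
Lifting the field of norms in this way cannot go much further: a lift of finite height forces $\Gamma$ to be abelian \cite{Ber14} (see also \cite{Poy}), and for odd $p$ the false Tate curve extension of $\Qp$ has no one-variable lift at all \cite{Yuan}.

Kiyohara \cite{Kiy} recently treated the torsion tower of a one-dimensional formal $\cO_E$-module $H$ of finite height over $\cO_K$, where $K/E$ is unramified.
He replaces the field of norms by the henselized fraction field of a power series ring in several variables, generated by periods of $H$.
This has a cost.
If $E=K$ and $H$ has relative height $h>1$ and absolute height $n$, his base ring has Krull dimension $n(h-1)+1$, and its endomorphism does not lift Frobenius.
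He asks whether his equivalence has an interpretation like the prismatic one \cite[\S1.3]{Kiy}.

We remove the hypotheses on dimension, connectedness and ramification.
By using different periods, we also bring the Krull dimension down to one and recover both the Frobenius lift and the prism.
The following definition lists the properties of the ring that we construct.
We write $\FF$ for the algebraic closure of $\FF_p$ in $\Cb$.

\begin{definition}\label{def:model}
Let $L/K$ be finite, let $L_\infty/L$ be Galois with group $\Gamma_L$, and put $\kappa_\infty=\FF^{\Gal_{L_\infty}}$.
A \emph{prismatic model} of $L_\infty/L$ is a $W(\kappa_\infty)$-subalgebra $\cA\subset\Ainf^{\Gal_{L_\infty}}$, stable under $\varphi$ and $\Gamma_L$, with the following properties.
\begin{enumerate}
\item The ring $\cA$ is complete Noetherian local, the inclusion in $\Ainf$ is local, and $\cA/p\to\OCb$ is injective.
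\item Some $\Gamma_L$-stable principal ideal $\mathcal I\subset\cA$ generates $\ker\theta\subset\Ainf$.
\item The separable closure $k^\sep$ of $k_\cA=\Frac(\cA/p)$ is dense in $\Cb$, and
\[k_L=(k^\sep)^{\Gal_{L_\infty}}\]
is a finite extension of the henselization of the valued field $k_\cA$.
\end{enumerate}
The model is \emph{smooth} if it is a power series ring over $W(\kappa_\infty)$.
\end{definition}

By (1), $\varphi$ lifts the Frobenius of $\cA/p$.
A generator of $\mathcal I$ is distinguished in $\Ainf$, hence in $\cA$, so $(\cA,\mathcal I)$ is a bounded prism.

\begin{introthm}\label{thm:A}
Let $K$ be a $p$-adic local field.
Let $V$ be a de Rham $\Qp$-representation of $\Gal_K$ whose Hodge--Tate weights are not all zero and differ from one another by at most one.
Let $K_\infty$ be the field cut out by $V$, let $L/K$ be finite, and put $L_\infty=LK_\infty$.
\begin{enumerate}
\item The extension $L_\infty/L$ has a prismatic model $\cA$.
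It is smooth if $V$ is semistable over $L$ and either $\mu_{2p}\subset L$ or the weights have sum $\pm1$.
\item Let $E\subset L$ be any finite extension of $\Qp$.
There is a complete discrete valuation ring $R\supset\cA$ over $\cO_E$, with uniformizer $\pi_E$ and imperfect residue field $k_L$, which carries a lift $\varphi_E$ of the $q_E$-power Frobenius and a commuting action of $\Gamma_L$.
Continuous representations of $\Gal_L$ on finitely generated $\cO_E$-modules form a category equivalent to that of \'etale $(\varphi_E,\Gamma_L)$-modules over $R$.
\end{enumerate}
\end{introthm}

The theorem applies to the torsion tower of every non-\'etale $p$-divisible group over $\cO_K$, and of every nonzero abelian variety over $K$, whatever its reduction.
For the formal groups of \cite{Kiy} the weights have sum $1$, so the model is smooth for every $L$.
In the table below, $E=L=K$ and $r=\dim\cA-1$.

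\begin{center}
\small
\begin{tabular}{@{}p{0.46\linewidth}ccc@{}}
\toprule
 & \multicolumn{2}{c}{Dimension of base ring} & \\
Torsion tower of & in \cite{Kiy} & here & $r$\\
\midrule
$\mu_{p^\infty}$ over $\Zp$ & $1$ & $1$ & $1$\\
A Tate curve & not covered & $1$ & $2$\\
A one-dimensional formal group of height $h$ over $\Zp$, with absolute endomorphism ring $\Zp$ & $h^2-h+1$ & $1$ & $h^2$\\
A $p$-divisible group of height $h$ and dimension at least two & not covered & $1$ & $\le h^4$\\
\bottomrule
\end{tabular}
\end{center}

The finiteness in Definition \ref{def:model}(3), which Kiyohara's rings share, is essential to the statement.
Without it, a tower containing $\mu_{p^\infty}$ could be handled by passing to an infinite unramified extension of Fontaine's ring.
No such shortcut exists when $K$ has imperfect residue field, because the cyclotomic tower is then not perfectoid.
Such fields are usually treated with Kummer towers, as in \cite{Scholl}.
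Our construction allows torsion towers instead.

\begin{introthm}\label{thm:B}
Let $G$ be an isoclinic non-\'etale $p$-divisible group over a finite field $\kappa$.
Let $K$ be a complete discretely valued extension of $W(\kappa)[1/p]$ with finitely generated residue field.
Let $H$ be a $p$-divisible group over $\cO_K$ with a quasi-isogeny to $G$ over $\cO_K/p$, so that the Hodge filtration of $H$ is a $K$-point of a Grassmannian over $W(\kappa)[1/p]$.
Assume that $K$ is finite over the closure of the field of definition of this point.
Then the conclusions of Theorem \ref{thm:A} hold for $V=V(H)$.
\end{introthm}

Since the period map is \'etale \cite{RZ}, this applies for instance to the universal deformation of a one-dimensional formal group at the Gauss point of the polydisc of radius $|p|$ in Lubin--Tate space.

One would like Theorem \ref{thm:A} to hold for every infinitely ramified $p$-adic Lie extension.
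This is false, but it becomes true after enlarging the extension.

\begin{introthm}\label{thm:C}
Let $K$ be a $p$-adic local field.
\begin{enumerate}
\item Every $p$-adic Lie extension of $K$ is contained in a $p$-adic Lie extension $K_\infty'/K$ such that, for all finite $L/K$, the extension $LK'_\infty/L$ has a smooth prismatic model and satisfies Theorem \ref{thm:A}(2).
\item Let $p$ be odd.
If a totally ramified $\Zp$-extension $K_\infty/K$ has a smooth prismatic model, in any number of variables, then the cyclotomic character has finite order on the inertia group of $K_\infty$.
In particular, Theorem \ref{thm:A}(1) fails for a crystalline representation with weights $-1$ and $1$.
\end{enumerate}
\end{introthm}

We do not classify all the extensions which have a prismatic model.
We also note that our ring is not Kiyohara's ring in general, and that for a Lubin--Tate group of a field other than $\Qp$ it is not the one-variable ring of \cite{KR}.

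\subsection{Overview of construction}
The periods of $H$ have the slopes of its special fiber.
Periods of slope one are special: they are logarithms of Teichm\"uller elements $[x]$, and $\varphi([x])=[x]^p$.
We therefore look for enough periods of slope one to generate the tower.

Let $\Omega$ be the period matrix of $V$, and let $b$ be an endomorphism of its isocrystal over $\FF$.
The entries of
\[t\,\Omega^{-1}b\,\Omega\]
satisfy $\varphi(z)=pz$, and the hypothesis on the weights shows that they have no pole.
They are thus logarithms of elements of $\Cb$, and they determine a Galois stable subgroup $\Lambda\subset(\Cb)^\times$ of finite rank.
We show that inertia acts on $\Lambda$ and on $V$ with commensurable kernels.
The model $\cA$ is a ring of Galois invariants in the algebra topologically generated by Teichm\"uller lifts of elements of $\Lambda$.

\subsection{Independence of periods}
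The ring $R$ has dimension one because a basis of $\Lambda$ is formally independent in $\OCb$.
We prove this for every Galois stable $\Lambda$, without an open image theorem (Theorem \ref{thm:indep}).
The proof studies linear relations among the forms $dx/x$ with $x\in\Lambda$.
Galois invariance makes their coefficients constant, and the Cartier operator then puts the coefficients in $\FF_p$.

This independence statement is close to Chai's rigidity theorem for formal tori \cite{Chai}, and it contains Caruso's result for the pair $(\epsilon,p^\flat)$ \cite[Proposition 1.7]{Car}.
The passage from a period algebra to a base ring, through a decomposition group, follows \cite{Kiy}, and the final equivalence of categories is Fontaine's.
Products of Lubin--Tate periods are used in \cite{BHHMS} to map to a formal torus.
Endomorphisms of the special fiber are compared with those of the Tate module on the Fargues--Fontaine curve in \cite{IW}.

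\subsection*{Outline}
Section \ref{sec:lattices} introduces period lattices and proves independence.
Section \ref{sec:models} derives a model and an equivalence of categories from a suitable lattice.
Section \ref{sec:periods} constructs the lattices needed for Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:lie} proves Theorem \ref{thm:C}.
Section \ref{sec:prisms} relates the equivalence to prismatic crystals and shows that Kiyohara's period algebra cannot play the role of $\cA$.

\section*{Notation}
From now on, $K$ is a complete discretely valued field of characteristic zero whose residue field is finitely generated over $\FF_p$.
We call it a $p$-adic local field if the residue field is finite.
Let $C=\widehat{\overline K}$, let $x\mapsto x^\sharp$ be the multiplicative surjection $\Cb\to C$, and let $\theta:\Ainf=W(\OCb)\to\cO_C$ be Fontaine's map.
Put $W=W(\FF)$ and $\Qb=W[1/p]$.
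For an algebraic extension $L/K$, let $I_L$ be the kernel of the action of $\Gal_L$ on $\FF$.
For a $p$-adic local field $K$, this is the inertia group.

The group $U=1+\fm_{\Cb}$ is a $\Qp$-vector space.
As usual $\epsilon=(1,\zeta_p,\dots)\in U$ and $t=\log[\epsilon]$.
The cyclotomic character $\chi$ has Hodge--Tate weight $1$.
For a subfield $k\subset\Cb$, we write $\Isom(\Cb/k)$ for the group of isometric field automorphisms of $\Cb$ which fix $k$ pointwise.

\section{Period lattices}\label{sec:lattices}
In this section we attach a power series subring of $\Ainf$ to a Galois stable subgroup of $(\Cb)^\times$ of finite rank.

\subsection{The period algebra}
\begin{definition}
A \emph{period lattice} is a $\Gal_K$-stable subgroup $\Lambda\subset(\Cb)^\times$ of the form
\[\Lambda=X\quad\text{or}\quad\Lambda=X\times\varpi^{\ZZ},\]
where $X\subset U$ is a finitely generated $\Zp$-submodule and $0<|\varpi|<1$.
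Its \emph{rank} is $r=\dim_{\FF_p}\Lambda/\Lambda^p$.
We write $I_\Lambda$ for the kernel of the action of $I_K$ on $\Lambda$.
\end{definition}

Choose a basis $(x_i)$ of $X$.
Define a continuous $W$-algebra homomorphism
\begin{equation}\label{eq:eval}
\bA_\Lambda=W[[T_1,\dots,T_r]]\longrightarrow\Ainf
\end{equation}
by $T_i\mapsto[x_i]-1$, with $T_r\mapsto[\varpi]$ in the second case.
The image contains $[x]$ for every $x\in X$, and $g(y)/y\in X$ for $y\in\Lambda$ and $g\in\Gal_K$.
Hence the image is independent of the choices and is stable under $\varphi$ and $\Gal_K$.

\subsection{Formal independence}
\begin{theorem}\label{thm:indep}
For every period lattice $\Lambda$, the reduction $\FF[[T_1,\dots,T_r]]\to\OCb$ of \eqref{eq:eval} is injective.
\end{theorem}

\begin{lemma}\label{lem:const}
If $I'\subset I_K$ is open, then $(\Cb)^{I'}=\FF$.
\end{lemma}
\begin{proof}
By the Ax--Sen--Tate theorem, $C^{I'}$ is discretely valued, with residue field finitely generated over $\FF$.
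If $x\ne0$ is invariant, then $x^\sharp$ has all $p$-power roots in $C^{I'}$.
So $|x|=1$, and the residue class of $x$ is some $a\in\FF$.
Then $x-a$ is invariant and $|x-a|<1$, which forces $x=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Let $o$ be the image and let $k=\Frac(o)$.
The ring $o$ is a complete Noetherian local domain with residue field $\FF$.
It is finite over a power series ring over $\FF$, so $\dim_k\Omega^1_k=\dim o$.
It suffices to prove that $\dim_k\Omega^1_k\ge r$.

The normalization $\tilde o$ of $o$ is again complete Noetherian local with residue field $\FF$.
An element of $\bigcap_n(k^\times)^{p^n}$ has trivial divisor, so it and its $p$-power roots are units of $\tilde o$.
After subtracting its residue class, it lies in every power of the maximal ideal.
Therefore
\begin{equation}\label{eq:perfect}
\textstyle\bigcap_n k^{p^n}=\FF.
\end{equation}

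We now saturate $\Lambda$ in $k^\times$.
Put
\[\Lambda'=\{y\in k^\times: y^{p^n}\in\Lambda\text{ for some }n\},\qquad X'=\Lambda'\cap U.\]
Then $X'$ is a $\Zp$-module between $X$ and $X\otimes\Qp$.
It contains no $\Qp$-line by \eqref{eq:perfect}, so it is finitely generated.
If $\Lambda=X$, then $\Lambda'=X'$.
Otherwise, choose a height one prime of $\tilde o$ containing $\varpi$, and let $\nu$ be its valuation.
If $y^{p^n}=x\varpi^a$ with $x\in X$, then $p^n\nu(y)=a\nu(\varpi)$.
So $\nu$ embeds $\Lambda'/X'$ in $\ZZ$.
In both cases $\Lambda'$ is a period lattice of rank $r$, and $\Lambda'/\Lambda'^p$ injects into $k^\times/k^{\times p}$.

Let $y_1,\dots,y_r$ represent a basis of $\Lambda'/\Lambda'^p$, and put $\omega_i=dy_i/y_i$.
These forms are linearly independent over $\FF_p$.
On the compact group $X'$, the valuation topology is the $p$-adic topology.
Hence an open subgroup $I'\subset I_K$ acts trivially on $\Lambda'/\Lambda'^p$, and it fixes every $\omega_i$.

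Suppose that the $\omega_i$ are linearly dependent over $k$.
Take a relation $\sum c_i\omega_i=0$ with the fewest nonzero terms, scaled so that one coefficient is $1$.
Applying $g\in I'$ and subtracting, we get $g(c_i)=c_i$ by minimality.
So $c_i\in\FF$ by Lemma \ref{lem:const}.
The Cartier operator fixes each $\omega_i$ and gives $\sum c_i^{1/p}\omega_i=0$.
By minimality again, $c_i\in\FF_p$ for all $i$, which is a contradiction.
\end{proof}

It follows that \eqref{eq:eval} is injective.
We identify $\bA_\Lambda$ with its image, and then
\begin{equation}\label{eq:sat}
\bA_\Lambda\cap p\Ainf=p\bA_\Lambda.
\end{equation}
Let $\fm$ be the maximal ideal of $\bA_\Lambda$.
For $y\in\Lambda$, the map $g\mapsto g(y)/y\in X$ is continuous, and $[x]-1\in\fm^n$ for $x\in X^{p^n}$.
Thus every element of $\bA_\Lambda/\fm^n$ has open stabilizer in $\Gal_K$.

\section{Prismatic models and $(\varphi,\Gamma)$-modules}\label{sec:models}
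We now show that a period lattice which nearly generates a tower gives a prismatic model of it, and that every prismatic model gives an equivalence of categories.
Fix a finite extension $L/K$ and a Galois extension $L_\infty/L$.

\subsection{Construction of the model}
\begin{definition}\label{def:adapted}
A period lattice $\Lambda$ is \emph{adapted} to $L_\infty$ if the following hold.
\begin{enumerate}
\item $\epsilon^{1/p^2}\in\Lambda$.
\item The subgroups $I_\Lambda$ and $I_{L_\infty}$ are commensurable.
\item The closed subfield of $C$ generated by $\Qb$ and the $x^\sharp$ with $x\in\Lambda$ contains a closed subfield $K_1\subset K$ with $[K:K_1]<\infty$.
\end{enumerate}
\end{definition}
For a $p$-adic local field, (3) always holds with $K_1=\Qp$.

\begin{theorem}\label{thm:model}
Let $\Lambda$ be adapted to $L_\infty$, of rank $r$.
Then $\cA=(\bA_\Lambda)^{\Gal_{L_\infty}}$ is a prismatic model of $L_\infty/L$ of dimension $r+1$.
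It is smooth if $I_{L_\infty}\subset I_\Lambda$.
\end{theorem}

We write $\bA=\bA_\Lambda$ and $\breve k=\Frac(\bA/p)$, and begin with two lemmas.

\begin{lemma}\label{lem:descent}
Let $\Pi\subset\Gal_K$ be a closed subgroup.
Let $Y\subset\bA$ be a closed $\Pi$-stable $W$-submodule on which $\Pi\cap I_K$ acts trivially.
Then $Y^\Pi$ spans a dense $W$-submodule of $Y$.
\end{lemma}
\begin{proof}
Put $\kappa=\FF^\Pi$.
The image $Y_n$ of $Y$ in $\bA/\fm^n$ is a $W$-module of finite length with a discrete semilinear action of $\Gal(\FF/\kappa)$.
Galois descent gives $Y_n=Y_n^\Pi\otimes_{W(\kappa)}W$.
By faithful flatness, the maps $Y_{n+1}^\Pi\to Y_n^\Pi$ are surjective.
Hence $Y^\Pi=\varprojlim Y_n^\Pi$ maps onto each $Y_n^\Pi$.
\end{proof}

\begin{lemma}\label{lem:tilt}
The algebraic closure of $\breve k$ is dense in $\Cb$, and $I_\Lambda$ has finite index in $\Isom(\Cb/\breve k)$.
\end{lemma}
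\begin{proof}
Let $F\subset\Cb$ be the completed perfection of $\breve k$.
Since $\epsilon\in\Lambda$, it contains the tilt of the completion of $\Qp(\mu_{p^\infty})$.
By the tilting equivalence over that field \cite[Theorems 3.7 and 5.2]{Sch}, $F$ is the tilt of the perfectoid subfield $M=\theta(W(\cO_F))[1/p]$ of $C$.

The field $M$ contains $\Qb$ and all $x^\sharp$ with $x\in\Lambda$, so it contains $K_1$.
Thus $C$ is the completed algebraic closure of $M$.
By tilting, $\Cb$ is the completed algebraic closure of $F$, and
\[\Isom(\Cb/\breve k)=\Gal_F=\Gal_M\subset\Gal_{K_1}.\]
The intersection of this group with $\Gal_K$ consists of the elements fixing $\FF$ and $\Lambda$ pointwise.
It is therefore $I_\Lambda$, and its index is at most $[K:K_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Put $\Pi=\Gal_{L_\infty}$.
The ring $\cA=\bA^\Pi$ is stable under $\varphi$ and $\Gamma_L$.
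We check the three conditions of Definition \ref{def:model}.

(1) Choose an open normal subgroup $\Pi_0\subset\Pi$ with $\Pi_0\cap I_K\subset I_\Lambda$, taking $\Pi_0=\Pi$ if $I_{L_\infty}\subset I_\Lambda$.
Put $\kappa_0=\FF^{\Pi_0}$.
Lemma \ref{lem:descent}, applied to $\Pi_0$ and $Y=\fm$, gives $\Pi_0$-invariant elements $z_1,\dots,z_r$ which form a basis of $\fm/(\fm^2,p)$.
Hence
\[\bA=W[[z_1,\dots,z_r]],\qquad \cA_0:=\bA^{\Pi_0}=W(\kappa_0)[[z_1,\dots,z_r]].\]
This proves the assertion on smoothness.

In general, map a power series ring over $W(\kappa_\infty)$ to $\cA$ by sending the variables to the nonleading coefficients of the polynomials $\prod_{g\in\Pi/\Pi_0}(Z-gz_i)$.
Then $\cA_0$ is finite over this Noetherian ring, and so is $\cA$.
Thus $\cA$ is complete Noetherian local of dimension $r+1$, and $\cA_0$ is finite over it.
Taking invariants in \eqref{eq:sat} shows that $\cA/p\to\OCb$ is injective.

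(2) Put
\[\xi=1+\sum_{a\in\mu_{p-1}(\Zp)}[\epsilon^{a/p}]\quad(p\text{ odd}),\qquad
\xi=[\epsilon^{1/4}]+[\epsilon^{-1/4}]\quad(p=2).\]
This element lies in the Galois stable subring $S=\Zp[[\,[\epsilon^{1/p^2}]-1\,]]$ of $\bA$, and $\theta(\xi)=0$.
The kernel of $\theta$, both on $S$ and on $\Ainf$, is generated by $\sum_{i=0}^{p-1}[\epsilon^{i/p}]$.
This sum and $\xi$ both have constant term $p$, so they differ by a unit of $S$.
Hence $\xi\bA$ is $\Gal_K$-stable and generates $\ker\theta$.

By Definition \ref{def:adapted}(1) and (2), the group $\chi(I_{L_\infty})$ is finite, so $I_{L_\infty}$ fixes $\xi$.
Apply Lemma \ref{lem:descent} to $\Pi$ and $Y=(\xi\bA)^{I_{L_\infty}}$.
The closed submodule $\xi\fm$ does not contain $Y$, so it does not contain $Y^\Pi$.
Thus $\xi\bA$ has a generator $\xi'\in\cA$, and $\mathcal I=\xi\bA\cap\cA=\xi'\cA$ has the required properties.

(3) The field $k_0=\Frac(\cA_0/p)$ is finite over $k_\cA$.
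The closure of $k^\sep$ in $\Cb$ is algebraically closed, being the completion of a separably closed, nontrivially valued field.
It contains $k_0$ and $\FF$, hence $\breve k$, and so it equals $\Cb$ by Lemma \ref{lem:tilt}.
Consequently the decomposition group of the valuation in $\Gal(k^\sep/k_\cA)$ is $\Isom(\Cb/k_\cA)$.
Its fixed field is the henselization, so we must show that it contains $\Pi$ with finite index.

It is enough to show that $\Pi_0$ has finite index in $\Isom(\Cb/k_0)$.
Consider the restriction map
\[\Isom(\Cb/k_0)\longrightarrow\Gal(\FF/\kappa_0).\]
It is surjective on $\Pi_0$, and its kernel is $\Isom(\Cb/\breve k)$.
This kernel contains $\Pi_0\cap I_K$ with finite index, by Lemma \ref{lem:tilt} and Definition \ref{def:adapted}(2).
\end{proof}

\subsection{The equivalence}
Let $\cA$ be a prismatic model of $L_\infty/L$.
Let $E\subset L$ be finite over $\Qp$, with maximal unramified subfield $E_0$ and residue field of order $q_E=p^f$.
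Put
\[B=W(\Cb)\otimes_{\cO_{E_0}}\cO_E,\qquad\varphi_E=\varphi^f\otimes1.\]
By Definition \ref{def:model}(1), the localization of $\cA\otimes_{\cO_{E_0}}\cO_E$ at $(\pi_E)$ is a discrete valuation ring inside $B$, with uniformizer $\pi_E$ and residue field $k_\cA$.
Let $R^\sep$ and $R$ be the completions of its unramified extensions with residue fields $k^\sep$ and $k_L$.

By Hensel's lemma, the inclusion $k^\sep\subset\Cb$ lifts uniquely to an embedding $R^\sep\subset B$ over this localization.
By uniqueness, $R^\sep$ is stable under $\varphi_E$ and $\Gal_L$.
Hence $R=(R^\sep)^{\Gal_{L_\infty}}$ carries commuting actions of $\varphi_E$ and $\Gamma_L$, and $\varphi_E$ lifts the $q_E$-power Frobenius.
For the model of Theorem \ref{thm:model} we have $[k_L:k_L^p]=p^r>1$.

An \emph{\'etale $(\varphi_E,\Gamma_L)$-module} over $R$ is a finitely generated $R$-module $M$ with commuting semilinear actions of $\varphi_E$ and $\Gamma_L$, such that $\varphi_E^*M\to M$ is bijective and $\Gal_L$ acts continuously on $M\otimes_RB$ for the weak topology.
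This is the continuity condition used in \cite[\S6.2]{Kiy}.

\begin{theorem}\label{thm:equiv}
The functors
\[\DD(T)=(T\otimes_{\cO_E}R^\sep)^{\Gal_{L_\infty}},\qquad
\VV(M)=(M\otimes_RR^\sep)^{\varphi_E=1}\]
are quasi-inverse equivalences between continuous representations of $\Gal_L$ on finitely generated $\cO_E$-modules and \'etale $(\varphi_E,\Gamma_L)$-modules over $R$.
\end{theorem}
\begin{proof}
The map $\Gal_{L_\infty}\to\Gal(k^\sep/k_\cA)$ is continuous, since the action on $\Cb$ is continuous and the orbits in $k^\sep$ are finite.
It is injective because $k^\sep$ is dense.
So it identifies $\Gal_{L_\infty}$ with $\Gal_{k_L}$.

We use Fontaine's theorem for a complete discrete valuation ring with a Frobenius lift \cite[A.1.2]{Fon90}; with coefficients in $\cO_E$, it is the case of dimension one in \cite[\S5]{Kiy}.
It says that $\DD$ and $\VV$ are quasi-inverse equivalences between representations of $\Gal_{k_L}$ and \'etale $\varphi_E$-modules over $R$, and that the maps
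\[\DD(T)\otimes_RR^\sep\to T\otimes_{\cO_E}R^\sep,\qquad
\VV(M)\otimes_{\cO_E}R^\sep\to M\otimes_RR^\sep\]
are bijective.

An action of $\Gal_L$ on $T$ induces an action of $\Gamma_L$ on $\DD(T)$.
An action of $\Gamma_L$ on $M$ induces one of $\Gal_L$ on $\VV(M)$.
The two maps above are equivariant for these actions.
After extending scalars to $B$, it remains to see that an $\cO_E$-linear action on $T$ is continuous if and only if the diagonal action on $T\otimes B$ is.
One direction holds because $\Gal_L$ acts continuously on $B$.
The other holds because $T\to T\otimes B$ is a topological embedding: each finite set $T/\pi_E^n$ is discrete in the Hausdorff space $(T\otimes B)/\pi_E^n$.
\end{proof}

\section{Periods of endomorphisms}\label{sec:periods}
In this section $V$ is as in Theorem \ref{thm:A} or Theorem \ref{thm:B}, and $\rho:\Gal_K\to\GL(V)$ is the action.
We construct a period lattice adapted to $L_\infty$ for all $L$ at once.

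\subsection{The comparison isomorphism}
Write $\Bst=\Bcris[u]$ with $u=\log[p^\flat]$, so that $\varphi(u)=pu$ and $N=-d/du$.
We embed $\Bst$ in $\BdR$ by sending $u$ to $\log([p^\flat]/p)\in\BdR^+$.
The map $x\mapsto\log[x]$ is an equivariant injection $U\times(p^\flat)^\ZZ\to\Bst$, and $\theta(\log[x])=\log x^\sharp$ for $x\in U$.
We use the fundamental exact sequence \cite{Fon94,FF} in the form
\begin{gather}
\Bcris^{\varphi=1}\cap\BdR^+=\Qp,\qquad \Bcris^{\varphi=p}\cap\BdR^+=\log[U],\label{eq:fund}\\
1\to\epsilon^{\Qp}\to U\xrightarrow{\;x\mapsto\log x^\sharp\;}C\to0.\label{eq:fund2}
\end{gather}

Let the weights of $V$ lie in $\{a,a+1\}$, and let $w$ be their sum.
They do not take both signs and are not all zero, so $w\neq0$.
There is a $\Qb$-subspace $D\subset V\otimes\Bst$ with the following properties.
\begin{itemize}
\item[(D1)] We have $D\otimes_{\Qb}\Bst=V\otimes\Bst$.
The space $D$ is an isocrystal under $\varphi$ and is stable under $N$.
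The group $\Gal_K$ acts continuously on $D$, and an open subgroup $I'\subset I_K$ acts trivially.
\item[(D2)] We have
\[t^{-a}(V\otimes\BdR^+)\subset D\otimes\BdR^+\subset t^{-a-1}(V\otimes\BdR^+)\]
and $\det D\otimes\BdR^+=t^{-w}\det V\otimes\BdR^+$.
\end{itemize}

In the case of Theorem \ref{thm:A}, $V$ becomes semistable over some finite extension $K'$ by \cite{Ber02}.
We take $D=(V\otimes\Bst)^{I_{K'}}$, which does not depend on $K'$.
We may take $I'=I_{K'}$ for any such $K'$.

In the case of Theorem \ref{thm:B}, $D\subset V\otimes\Bcris$ is the covariant rational Dieudonn\'e module of $G_\FF$, with Frobenius normalized to make the inclusion equivariant.
Here $a=0$ and $I'=I_K$.
The two properties are the comparison theorem for $p$-divisible groups over $\cO_C$ (\cite[Theorem 7]{Fal}, \cite[\S5.1]{SW}).
That theorem also identifies the image of $V\otimes\BdR^+$ in $D\otimes C$ with the Hodge filtration.

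\begin{lemma}\label{lem:det}
Let $e\in\End(V)$ be a nonzero idempotent which preserves $D$.
Then $e$ commutes with $\rho(I')$, and $I'$ acts on $\det(eV)$ by an integral power of $\chi$.
For $e=1$ this power is $\chi^w$.
\end{lemma}
\begin{proof}
Since $I'$ acts trivially on $D$, its action on $D\otimes\Bst=V\otimes\Bst$ commutes with $e$.
Let $v$ be a basis of $\det(eV)$.
By the Dieudonn\'e--Manin theorem, $\det(eD)$ has a basis $v\otimes\beta$ with $\varphi(\beta)=p^{-m}\beta$ for some $m\in\ZZ$.
By (D1), $\beta$ is a unit of $\Bst$, hence of $\Bcris$.
Both $t^m\beta$ and its inverse are fixed by $\varphi$, and one of them lies in $\BdR^+$.
So $t^m\beta\in\Qp^\times$ by \eqref{eq:fund}.
Thus $I'$ fixes $v\otimes t^{-m}$ and acts on $v$ by $\chi^m$.
If $e=1$, then $m=w$ by (D2).
\end{proof}

\subsection{The lattice}
Let $J$ be the finite-dimensional $\Qp$-algebra of endomorphisms of the isocrystal $D$.
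Its elements are not required to respect $N$ or the Hodge filtration.
If $D=\bigoplus_\lambda D_\lambda$ is the slope decomposition, then
\begin{equation}\label{eq:J}
J\otimes_{\Qp}\Qb=\prod_\lambda\End_{\Qb}(D_\lambda).
\end{equation}
Fix a basis of $V$.
By (D1), we may regard each element of $\End_{\Qb}(D)$ as a matrix over $\Bst$.
Define
\[P=\text{the $\Qp$-span of the entries of the matrices $tb$, for $b\in J$.}\]
This is a Galois stable subspace of $\Bst$ containing $t$.
It is a quotient of the continuous representation $\End(V)^\vee(1)\otimes J$.
In particular $\dim P\le(\dim V)^4$, and $P$ has Galois stable lattices.

\begin{proposition}\label{prop:slopeone}
We have $P\subset\log[U]\oplus\Qp u$.
\end{proposition}
\begin{proof}
Let $z$ be an entry of $tb$ with $b\in J$.
Since $b$ commutes with $\varphi$, we have $\varphi(z)=pz$.
By (D2), the matrix $tb'$ has entries in $\BdR^+$ for every $b'\in\End_{\Qb}(D)$.
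Applying $N$ to the entries of $b'$ gives the commutator $[N,b']$, which again lies in $\End_{\Qb}(D)$.
Hence $N^jz\in\BdR^+$ for all $j\geq0$.

Write $z=\sum z_ju^j$ with $z_j\in\Bcris$.
Descending induction gives $z_j\in\BdR^+$, and we have $\varphi(z_j)=p^{1-j}z_j$.
By \eqref{eq:fund}, $z_0\in\log[U]$ and $z_1\in\Qp$.
For $j\ge2$, the element $t^{j-1}z_j$ lies in $\Qp\cap t\BdR^+=0$.
\end{proof}

If $P\not\subset\log[U]$, choose $\varpi\in p^\flat U$ with $\log[\varpi]\in P$.
Choose a Galois stable $\Zp$-lattice $P_0\subset P$ which contains $t/p^2$, and also $\log[\varpi]$ if $\varpi$ is defined.
Put
\[X=\{x\in U:\log[x]\in P_0\},\qquad\Lambda=X\ \text{ or }\ \Lambda=X\times\varpi^\ZZ\]
accordingly.
Since $g(\varpi)/\varpi\in X$ for all $g$, this is a period lattice.
It contains $\epsilon^{1/p^2}$ and has rank $\dim P$.
The group $I_\Lambda$ is the kernel of the action of $I_K$ on $P$.

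\begin{proposition}\label{prop:kernel}
The groups $I_\Lambda$ and $I_{K_\infty}$ are commensurable.
More precisely:
\begin{enumerate}
\item each $g\in I'\cap I_{K_\infty}$ acts on $P$ by the scalar $\chi(g)$, and $\chi(g)^w=1$;
\item the group $\rho(I'\cap I_\Lambda)$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $g(b)$ for the matrix obtained by applying $g$ to the entries of $b$.
Since $I'$ acts trivially on $D$, we have
\begin{equation}\label{eq:conj}
g(tb)=\chi(g)\,\rho(g)^{-1}(tb)\rho(g)\qquad(g\in I',\ b\in J).
\end{equation}
Together with Lemma \ref{lem:det}, this proves (1).

Let $g\in I'\cap I_\Lambda$.
Then $\chi(g)=1$ because $t\in P$, so $\rho(g)$ commutes with $J$ by \eqref{eq:conj}.
Let $e_\lambda\in J$ be the projector onto $D_\lambda$.
By \eqref{eq:J},
\[\rho(g)=\sum_\lambda c_\lambda e_\lambda\qquad\text{with }c_\lambda\in\Bst.\]
Each $c_\lambda$ is fixed by $\varphi$ and is a root of the characteristic polynomial of $\rho(g)$.
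Being algebraic over $\Qp$, it lies in $\Bcris$ and in $\BdR^+$.
So $c_\lambda\in\Qp$ by \eqref{eq:fund}.

Let $c$ be one of the $c_\lambda$.
The idempotent $e=\sum_{c_\lambda=c}e_\lambda$ is a polynomial in $\rho(g)$ over $\Qp$.
It therefore lies in $\End(V)$, and it preserves $D$.
By Lemma \ref{lem:det}, $c^{\dim eV}$ is a power of $\chi(g)=1$.
Hence all $c_\lambda$ are roots of unity in $\Qp$, which leaves finitely many possibilities for $\rho(g)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:kernel}, $\Lambda$ is adapted to $L_\infty$.
Theorems \ref{thm:model} and \ref{thm:equiv} give the model and the equivalence.

If $V$ is semistable over $L$, we may take $I'=I_L$.
If moreover $\mu_{2p}\subset L$ or $w=\pm1$, then $\chi(g)^w=1$ implies $\chi(g)=1$ for $g\in I_L$.
So $I_{L_\infty}\subset I_\Lambda$ by Proposition \ref{prop:kernel}(1), and the model is smooth.
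\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The same proof applies once we check Definition \ref{def:adapted}(3).
Let $M_0\subset C$ be the closed subfield generated by $\Qb$ and the $x^\sharp$ with $x\in\Lambda$.
Here $P\subset\Bcris$, so $\Lambda=X$ and $\theta(P)\subset M_0$.
As $D$ is isoclinic, $J$ spans $\End_{\Qb}(D)$.
Hence the $C$-linear map
\[\End_{\Qb}(D)\otimes_{\Qb}C\longrightarrow\End(V)\otimes C,\qquad b\longmapsto\theta(tb)\]
is defined over $M_0$, and so is its kernel.

An endomorphism $b$ of $D\otimes\BdR^+$ satisfies $\theta(tb)=0$ exactly when it preserves $V\otimes\BdR^+$.
This lattice lies between $t(D\otimes\BdR^+)$ and $D\otimes\BdR^+$.
So the kernel is the algebra of all endomorphisms of $D\otimes C$ which preserve the Hodge filtration.
A subspace of given dimension is determined by its stabilizer algebra.
The Hodge filtration is therefore invariant under $\Aut(C/M_0)$, and hence defined over $M_0$.
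We take for $K_1$ the closure of its field of definition.
\end{proof}

Any adapted lattice can be used in Theorem \ref{thm:model}, and smaller ones are often available.

\begin{example}
For $V=\Qp(1)$ and $K=\Qp$, the $\Zp$-span $X$ of $\epsilon^{1/p^2}$ is adapted.
It gives Fontaine's ring, transported by $\varphi^{-2}$.
For the Tate curve with parameter $q$, the lattice $X\times(q^\flat)^\ZZ$ is adapted, and the model is $W(\kappa_\infty)[[\,[\epsilon^{1/p^2}]-1,[q^\flat]\,]]$.
\end{example}

\begin{example}
Let $H$ be a one-dimensional formal group of height $h\geq2$ over $\Zp$ with absolute endomorphism ring $\Zp$.
By Serre's theorem, recalled in \cite[\S3.1]{Kiy}, $\rho(I_{\Qp})$ is open in $\GL_h(\Zp)$.
The Frobenius endomorphism $b\in J$ of the special fiber is Galois invariant and is not a scalar.
Since $\mathfrak{sl}(V)$ is irreducible, $t$ and the entries of $tb$ span a copy of $\End(V)(1)$.

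A stable lattice in this space which contains $t/p^2$ defines an adapted period lattice $X$ of rank $h^2$.
Thus $\cA$ is an unramified form of an Iwasawa algebra in $h^2$ variables, on which Galois acts through $\End(V)(1)$.
The algebra $\cA_H$ of \cite{Kiy} has the same number of variables, but it leads to a base ring of dimension $h^2-h+1$.
\end{example}

\section{Arbitrary $p$-adic Lie extensions}\label{sec:lie}
In this section $K$ is a $p$-adic local field, and we prove Theorem \ref{thm:C}.

\subsection{Enlarging the tower}
The idea of comparing a representation with subquotients of powers of $C$ comes from Fontaine's theory of almost $C$-representations \cite{Fon03}.

\begin{lemma}\label{lem:subquot}
Let $V$ be a $\Qp$-representation of $\Gal_K$ whose Sen operator has neither $0$ nor $1$ as an eigenvalue.
There is a finite-dimensional Galois stable $\Qp$-subspace $Q\subset C$, containing $\Qp$, such that $V^\vee$ embeds in a direct sum of copies of $Q/\Qp$.
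\end{lemma}
\begin{proof}
Since the Sen operator is invertible, $H^i(\Gal_K,V\otimes C)=0$ for $i=0,1$ \cite{Sen}.
Put
\[Z=\{z\in V\otimes C: gz-z\in V\text{ for all }g\in\Gal_K\}.\]
Then $Z/V\cong H^1(\Gal_K,V)$, so $Z$ is finite-dimensional.
Let $Q$ be spanned by $1$ and the elements $\lambda(z)$, for $\lambda\in V^\vee$ and $z\in Z$.
This space is Galois stable.
The map
\[V^\vee\longrightarrow\Hom(Z/V,Q/\Qp),\qquad\lambda\longmapsto(z\mapsto\lambda(z))\]
is equivariant, with trivial action on $Z/V$.

Its kernel is the dual of a quotient $V''=V/V'$.
By the definition of the kernel, the image of $Z$ in $V''\otimes C$ lies in $V''$.
So $H^1(\Gal_K,V)\to H^1(\Gal_K,V'')$ is zero.
On the other hand, $V'$ has no quotient $\Qp(1)$, so $H^2(\Gal_K,V')=0$ by local duality and this map is surjective.
Thus $H^1(\Gal_K,V'')=0$, and Tate's Euler characteristic formula gives $V''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
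A compact $p$-adic Lie group has a faithful finite-dimensional $\Qp$-representation \cite[Chapters 7 and 8]{DDMS}.
So the given extension $K_\infty$ is cut out by a representation $V_0$.
Lemma \ref{lem:subquot} applies to $V=V_0(m)$ for a suitable integer $m$.

Let $\widetilde Q\subset U$ be the inverse image of $Q$ under \eqref{eq:fund2}.
It is finite-dimensional and Galois stable.
Put
\[X=\{x\in\widetilde Q:|x-1|\le|\epsilon^{1/p^2}-1|\}.\]
This is a Galois stable $\Zp$-submodule which spans $\widetilde Q$ and contains no $\Qp$-line.
It is therefore a period lattice.

Let $K'_\infty$ be the field cut out by $X$.
Its Galois group is closed in $\GL(X)$, so it is a $p$-adic Lie group.
An element which acts trivially on $X$ acts trivially on $\epsilon$ and on $Q$, hence on $V$ and on $V_0$.
So $K_\infty\subset K'_\infty$.
For every finite $L/K$, the lattice $X$ is adapted to $LK'_\infty$ and $I_{LK'_\infty}\subset I_X$.
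Now apply Theorems \ref{thm:model} and \ref{thm:equiv}.
\end{proof}

\subsection{An obstruction}
We reduce to one variable and then follow Berger's argument \cite{Ber14}.
The reduction uses the following case of \cite[Theorem A]{BR}.
Let $p$ be odd, let $K_\infty/K$ be totally ramified with group $\Gamma\cong\Zp$, and let $x\in\widehat K_\infty^\flat$.
Suppose that there are an open subgroup $\Gamma'$ and a constant $c>0$ with $v(\gamma^{p^n}x-x)\ge cp^n$ for all $\gamma\in\Gamma'$ and $n\geq0$.
Then $x$ lies in the perfection of the field of norms.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $\kappa$ be the residue field of $K$, of order $p^f$, and let $\cA=W(\kappa)[[z_1,\dots,z_r]]$ be a smooth model.
We have $r\geq1$ by Definition \ref{def:model}(3).
Let $\mathfrak n$ be the maximal ideal of $\cA/p$.
An open subgroup $\Gamma'$ acts trivially on $\mathfrak n/\mathfrak n^2$.
For $\gamma\in\Gamma'$ we have $(\gamma-1)\mathfrak n^i\subset\mathfrak n^{i+1}$, and so
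\[(\gamma^{p^n}-1)\mathfrak n=(\gamma-1)^{p^n}\mathfrak n\subset\mathfrak n^{p^n}.\]
By the result just quoted, the reductions $\bar z_i$ all lie in one local field $\kappa((s))$.
Then $\cA/p\subset\kappa[[s]]$ is finite over $\kappa[[\bar z_1]]$, and $r=1$.

The map $\Ainf\to W$ sends $\cA$ onto $W(\kappa)$.
Choose the variable $z$ in its kernel.
Then $\gamma(z)=F_\gamma(z)$ and $\varphi^f(z)=\Phi(z)$ for commuting power series without constant term, and $\Phi\equiv z^{p^f}\bmod p$.
The $F_\gamma$ are distinct, since by Lemma \ref{lem:const} no open subgroup fixes $\bar z$.
Thus $\Phi$ commutes with infinitely many invertible series.
By Berger's argument, in the form given in \cite[Appendix B]{Kiy}, it follows that $\Phi'(0)\neq0$ and that the character $\eta(\gamma)=F_\gamma'(0)$ is injective.
In particular $\varphi$ is nonzero on $(z)/(z^2)$.
As it is semilinear and commutes with $\Gamma$, the character $\eta$ takes values in $\Zp^\times$.

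Lubin's logarithm $\ell=\lim_n\Phi^{\circ n}/\Phi'(0)^n$ converges on the open unit disc and satisfies $\ell\circ F_\gamma=\eta(\gamma)\ell$ \cite[\S\S1--2]{Lub}.
Hence $\Gal_K$ acts on $\ell(z)\in\BdR^+$ by $\eta$.
On a closed disc of radius between $|\theta(z)|$ and $1$, the series $\ell$ is a unit times a nonzero polynomial.
Since $z$ is transcendental over $\Qp$, we get $\ell(z)\neq0$.
So $\eta$ is a de Rham character with values in $\Zp^\times$, and it equals $\chi^m$ on an open subgroup of $I_K$, for some integer $m$.
We have $m\neq0$ because $\eta(I_K)$ is infinite.
As $\eta$ is trivial on $I_{K_\infty}$, the group $\chi(I_{K_\infty})$ is finite.

For the last assertion, let $K=\mathbb Q_{p^2}$, let $\psi:\Gal_K\to\cO_K^\times$ be the Lubin--Tate character for the uniformizer $p$, and let $\bar\psi$ be its conjugate.
The anticyclotomic character $\psi/\bar\psi$ defines a crystalline $\Qp$-representation of dimension two with weights $-1$ and $1$.
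For the field $K_\infty$ which it cuts out, $\psi(I_{K_\infty})=\Zp^\times$.
Since $\chi=\psi\bar\psi$ on inertia, $\chi(I_{K_\infty})$ is infinite.
Choose a finite extension $L\supset K(\mu_{2p})$ such that $L_\infty/L$ is a totally ramified $\Zp$-extension.
By the first part, $L_\infty/L$ has no smooth prismatic model.
\end{proof}

\section{Prismatic crystals and comparison}\label{sec:prisms}
Besides a prismatic interpretation, Kiyohara asks whether crystalline lattices have finite free models over his algebra $\cA_H$, or over some other small ring determined by $H$ \cite[\S6.2]{Kiy}.
In this section $K$ is a $p$-adic local field.
We give the prismatic interpretation for our equivalence, and construct such models over $\cA$ when the base field is unramified over $\Qp$.
We then show that $\cA_H$ does not admit them in general.

\subsection{Evaluation on the prism}
Let $\cA$ be a prismatic model of $L_\infty/L$, and take $E=\Qp$.
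Let $L_0$ be the maximal unramified subfield of $L$.
Then $(\cA,\mathcal I)$ is an object of the absolute prismatic site of $\cO_{L_0}$, and $\Gamma_L$ acts on it by automorphisms.

By \cite[\S3]{BS}, each finite free $\Zp$-representation $T$ of $\Gal_{L_0}$ corresponds to a Laurent $F$-crystal $\cE_T$ on this site, whose value on $\Ainf$ is $T\otimes W(\Cb)$.
If $T[1/p]$ is crystalline, then $\cE_T$ comes from a prismatic $F$-crystal in vector bundles $\cE_T^+$ \cite[Theorem 1.2]{BS}.

\begin{proposition}\label{prop:crystal}
There is a natural isomorphism of $(\varphi,\Gamma_L)$-modules
\[\DD(T|_{\Gal_L})\cong\cE_T(\cA,\mathcal I)\otimes_{\cA[1/\mathcal I]^\wedge_p}R.\]
If $T[1/p]$ is crystalline, then $\mathcal M=\cE_T^+(\cA,\mathcal I)$ is a finite free $\cA$-module with a semilinear $\Gamma_L$-action and an equivariant isomorphism $\varphi^*\mathcal M[1/\mathcal I]\cong\mathcal M[1/\mathcal I]$, such that $\mathcal M\otimes_\cA R\cong\DD(T|_{\Gal_L})$.
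\end{proposition}
\begin{proof}
A generator of $\mathcal I$ is a unit in $R$, so the right-hand side $M$ is defined.
It is an \'etale $\varphi$-module with a commuting action of $\Gamma_L$.
The crystal property for $\cA\to\Ainf$ gives $M\otimes_RB\cong T\otimes B$, compatibly with $\varphi$ and $\Gal_L$.
So $M$ satisfies the continuity condition, and $\VV(M)\otimes B\cong T\otimes B$.
Taking $\varphi$-invariants gives $\VV(M)\cong T$, and Theorem \ref{thm:equiv} gives the first assertion.
The second follows, since finite projective modules over the local ring $\cA$ are free.
\end{proof}

Every finite free representation of $\Gal_L$ is naturally a direct summand of the restriction of its induction to $\Gal_{L_0}$.
So the first assertion also describes $\DD$ on all such representations when $L$ is ramified.

\subsection{The algebra of exponential periods}
Let $H$ be a one-dimensional formal $\cO_E$-module of finite height over $\cO_K$, with $K/E$ unramified.
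Let $G$ be its special fiber and $n$ its absolute height.
By \cite[\S7.1]{Kiy}, the image of $\cA_H$ in $\OCb$ is $o_H=\kappa'[[t_1,\dots,t_n]]$, with $\kappa'$ finite.

Fix indices $i,j$ and an open subgroup of $I_K$.
By the open image theorem \cite[\S3.1]{Kiy}, for all large $m$ this subgroup contains an element $\gamma_m$ which sends $t_i$ to $t_i+_G[p^m]_G(t_j)$ and fixes the other variables.

\begin{proposition}
Assume $n\ge2$.
\begin{enumerate}
\item No $\Gamma$-stable principal ideal of $\cA_H$ generates the kernel of $\theta$ on $W_{\cO_K}(\OCb)$.
\item If Kiyohara's module $\DD_{H,K}(T)$ descends to a finite free $\cA_H$-module with commuting semilinear actions of $\varphi_E$ and $\Gamma$, then $I_{K_\infty}$ acts trivially on $T/\pi_E$.
In particular, some crystalline lattices do not descend.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $o_H$ has no nonzero proper $\Gamma$-stable principal ideal.
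The argument adapts the use of Hasse derivatives in \cite{Car} and \cite[\S7.1]{Kiy}.
A minimal prime $\fq$ of such an ideal has height one and is stable under an open subgroup of $I_K$.
Since $n\geq2$, some $t_j$ lies outside $\fq$.
Fix $i$, and write $\gamma_m(t_i)=t_i+\delta_m$.
Then $\delta_m$ is a unit times a power of $t_j$ whose exponent tends to infinity with $m$.
For $y\in\fq$ and large $m$,
\[\sum_{s\ge0}(\partial_i^{[s]}y)\,\delta_m^s=\gamma_m(y)\in\fq.\]
If some $\partial_i^{[s]}y$ were nonzero in the domain $o_H/\fq$, the first such coefficient would be divisible there by every $\delta_m$.
This contradicts Krull's intersection theorem.
So $\fq$ is stable under all Hasse derivatives.
Taking constant terms gives $\fq=0$, a contradiction.

An ideal as in (1) would have nonzero proper image in $o_H$, so (1) follows.

In (2), the determinant of Frobenius generates a $\Gamma$-stable principal ideal of $o_H$.
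It is nonzero by \'etaleness, so it is the unit ideal.
The base change of the module to $o_H$ is therefore \'etale.
As $o_H$ is complete local, this $\varphi_E$-module becomes trivial after a finite extension of $\kappa'$.
Hence $I_{K_\infty}$ acts trivially on $T/\pi_E$.

Finally, the image of $I_{K_\infty}$ in tame inertia has finite index, because $\Gamma$ is a $p$-adic Lie group.
Let $T$ be induced from the Tate module of a Lubin--Tate group for the unramified extension of $K$ of degree $m$, or be the dual of this lattice.
Then $T[1/p]$ is crystalline, and tame inertia acts on $T/\pi_E$ with image of order $q_K^m-1$.
For large $m$, the action of $I_{K_\infty}$ is nontrivial.
\end{proof}

\end{document}
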